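# Molecular mobility controls the reentrant BCS-BEC crossover and the superfluid-insulator transition in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the lattice two-channel model of a Feshbach-resonant Fermi gas beyond mean-field theory, which predicts a reentrant BCS-BEC crossover above half filling and a superfluid-insulator transition at filling two. We prove that the exact behavior depends on the molecular hopping $t_b$, which mean-field theory cannot detect. For light molecules the mean-field energy becomes exact, and the crossover is reentrant above a sharp filling $n_*>1$. For immobile molecules and a large ratio $g/t$ of conversion to atomic hopping, there is no transition: every even filling up to order $(g/t)^2$ is insulating at all detunings. At large negative detuning this gas has the equation of state of a Bose-Hubbard model with $U/J=g^2/t^2$. If the top band is flat, a narrow resonance produces reentrance for any $t_b>0$.

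---

A Feshbach resonance tunes the pairing of fermionic atoms from the BCS to the BEC regime [1,2]. An optical lattice adds a finite band and commensurate fillings [3]. Together they allow pairing of holes as well as atoms, and competition between superfluid and insulating states.

Shen, Radzihovsky and Gurarie [4] analyzed the single-band two-channel model of this system in mean-field theory. Above half filling they found that, as the detuning decreases, the chemical potential rises through the top of the band and later falls through its bottom. This gives the sequence BCS, BEC of hole pairs, BCS, molecular BEC. They also found an insulator only at filling $n=2$, which turns superfluid below a critical detuning.

Other treatments are also approximate. Mott states have been studied with a direct repulsion between molecules [5,6], while a $T$-matrix study without it found no Mott state at $n=2$ [7]. When the atoms cannot hop, the paired sector is the Jaynes-Cummings lattice, whose Mott lobes are well known [8]. We know of no proof of either prediction of Ref. [4] for the quantum Hamiltonian.

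In this Letter we prove four results for that Hamiltonian.

- **(A)** For light molecules, mean-field theory is accurate uniformly in filling and detuning. The reentrant sequence then holds exactly, above a threshold filling that we determine.
- **(B)** For a flat top band and a narrow resonance, reentrance holds for any molecular mass, with the threshold at half filling of that band.
- **(C)** For heavy molecules and large $g/t$, the mean-field maximum of the chemical potential is absent. If the molecules are immobile, so is the transition.
- **(D)** Far on the BEC side the gas reduces to a Bose-Hubbard model with explicit parameters.

Heavy molecules are the usual case in optical lattices. The insulator in (C) needs no direct repulsion, because Pauli blocking of the conversion supplies one.

The Hamiltonian is

$$
H=\sum_{\langle xy\rangle}\Big[T_{xy}-t_b\big(b_x^\dagger b_y+b_y^\dagger b_x\big)\Big]+\sum_x\Big[\nu_0\, b_x^\dagger b_x+g\big(b_x^\dagger P_x+P_x^\dagger b_x\big)\Big],\tag{1}
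$$

with $T_{xy}=-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})$, $P_x=c_{x\downarrow}c_{x\uparrow}$, $g,t>0$ and $t_b\ge0$. It conserves $N=\sum_xN_x$, where $N_x$ counts atoms plus twice the molecules. The periodic lattice $\Lambda$ is simple cubic except in (B), so the atomic band is $[-6t,6t]$. We write $\nu$ for the bottom of the molecular band, which on the cubic lattice is $\nu_0-6t_b$.

For $\mu<\nu/2$, let $\Omega(\mu)$ be the ground-state energy of $H-\mu N$ per site in the thermodynamic limit. The energy at filling $n$ is the convex function $e(n)=\sup_\mu[\Omega(\mu)+\mu n]$, and the chemical potential $\mu(n,\nu)<\nu/2$ is any maximizer. As in Ref. [4], we label the regimes by whether $\mu$ lies inside, above or below the band.

Put $a=\nu-2\mu$, $\xi=\epsilon-\mu$ and $E=\sqrt{\xi^2+\Delta^2}$, and let $\rho(\epsilon)$ be the normalized density of states. Mean-field theory is

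$$
\Omega_{\rm MF}=\min_{\Delta\ge0}F,\qquad F(\mu,\Delta)=\int d\epsilon\,\rho\,(\xi-E)+\frac{a\Delta^2}{g^2}.\tag{2}
$$

Its number and gap equations are

$$
n=\mathcal N(\mu,\Delta)\equiv\int d\epsilon\,\rho\Big(1-\frac{\xi}{E}\Big)+\frac{2\Delta^2}{g^2},\qquad \nu=2\mu+\frac{g^2}{2}\int\frac{\rho\,d\epsilon}{E}.\tag{3}
$$

At fixed $\nu$ they do not contain $t_b$.

We begin with light molecules.

**(A)** *For all $t$, $\nu$ and $\mu<\nu/2$,*

$$
0\le\Omega_{\rm MF}-\Omega\le\mathcal E\equiv1.1\,g\,(g/t_b)^{3/7}.\tag{4}
$$

*Fix $g$, $t$ and $0<n<2$, and define*

$$
n_*=\inf_{\Delta\ge 0}\mathcal N(6t,\Delta).\tag{5}
$$

*If $n>n_*$, there are detunings $\nu_1>\nu_2>\nu_3>\nu_4$ at which, for all sufficiently large $t_b$, the exact chemical potential lies respectively inside, above, inside and below the band. If $n<n_*$, then for all sufficiently large $t_b$ it stays below $6t$ at every detuning.*

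The first inequality in Eq. (4) is variational. For the second, expand the molecules in eigenmodes of energy $a+\epsilon^b_k$, with $\epsilon^b_k\ge0$. Call a mode low if $\epsilon_k^b\le\eta$, and let $\sigma(\eta)$ be the fraction of low modes. For each of the other modes, completing the square gives

$$
(a+\epsilon_k^b)\,b_k^\dagger b_k+g(b_k^\dagger P_k+\text{h.c.})\ge-\frac{g^2}{a+\eta}P_k^\dagger P_k .
$$

Since $\sum_kP_k^\dagger P_k=\sum_xP_x^\dagger P_x\le|\Lambda|$, these modes contribute at least $-g^2/\eta$ per site.

In the low modes, drop $\epsilon_k^b$, write $b^\dagger b=bb^\dagger-1$, and use the coherent-state representation [9]. At a cost of $a$ per low mode, the Hamiltonian becomes an average of quadratic fermion Hamiltonians with classical pairing fields $\Delta_x$. Each has ground-state energy

$$
\operatorname{tr}\xi-\tfrac12\operatorname{tr}\sqrt{\mathcal H^2}+\frac a{g^2}\sum_x|\Delta_x|^2,\qquad 
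\mathcal H=\begin{pmatrix}\xi&\Delta\\ \Delta^\dagger&-\xi\end{pmatrix},
$$

where $\xi$ and $\Delta$ are now matrices in site space.

A uniform field is optimal, by the argument of Ref. [10]. Both diagonal blocks of $\mathcal H^2$ equal $\xi^2+|\Delta|^2$. Averaging $\mathcal H^2$ over conjugation by $\operatorname{diag}(1,-1)$ and by the lattice symmetries removes the other blocks and replaces $|\Delta_x|^2$ by its spatial mean. By concavity, this cannot decrease $\operatorname{tr}\sqrt{\mathcal H^2}$. Hence, on any lattice whose sites are all equivalent,

$$
0\le\Omega_{\rm MF}-\Omega\le a\,\sigma(\eta)+g^2/\eta .\tag{6}
$$

Completing the square in every mode gives, for any $t_b$, the further bound

$$
\Omega\ge F(\mu,0)-g^2/a\ge\Omega_{\rm MF}-g^2/a .\tag{7}
$$

On the cubic lattice $\epsilon_k^b\ge4t_bk^2/\pi^2$, so $\sigma(\eta)\le(\pi/48)(\eta/t_b)^{3/2}$. Choose $\eta=g^{4/7}t_b^{3/7}$. Using Eq. (6) for $a\le\eta$ and Eq. (7) for $a>\eta$ proves Eq. (4).

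It follows that $0\le e_{\rm MF}-e\le\mathcal E$. Convexity then gives, for $0<s<n$ and every $\nu$,

$$
\mu_{\rm MF}(n-s,\nu)-\mathcal E/s\le\mu(n,\nu)\le\mu_{\rm MF}(n+s,\nu)+\mathcal E/s .\tag{8}
$$

The function $F$ is strictly convex in $\Delta^2$, so its minimizer is unique and the mean-field density is $\mathcal N$. If $0<n<2$, then either $\Delta>0$ or $\mu$ is inside the band, and in both cases $F$ is strictly concave in $\mu$ near the solution. Thus $\mu_{\rm MF}(n,\nu)$ is unique and continuous, and $\mu\to\mu_{\rm MF}$ as $t_b\to\infty$.

Suppose $n>n_*$. Then $\mathcal N(\mu_2,\Delta)<n$ for some $\Delta>0$ and some $\mu_2>6t$. Let $\nu_2$ solve the gap equation at this point, so that $\mu_{\rm MF}(n,\nu_2)\ge\mu_2$. As $\nu\to\infty$, Eq. (7) shows that $\mu_{\rm MF}$ tends to the free Fermi energy $E_F(n)$, which lies inside the band. This provides $\nu_1$. At $\nu_4=-12t$ the chemical potential is below $-6t$. Continuity provides $\nu_3$ between $\nu_4$ and $\nu_2$.

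Suppose instead that $n+s<n_*$ for some $s>0$. Since $|\partial_\mu\mathcal N|\le2\max\rho$, there is $\mu_0<6t$ with $\inf_\Delta\mathcal N(\mu_0,\Delta)>n+s$. Then $\mu_{\rm MF}(n+s,\nu)\le\mu_0$ for all $\nu$, and Eq. (8) completes the proof of (A).

The threshold lies strictly between 1 and 2. For $\Delta\ll t$, the square-root band edge gives

$$
\mathcal N(6t,\Delta)=2-c\,(\Delta/t)^{3/2}[1+o(1)]+2\Delta^2/g^2,\qquad c=\frac{\Gamma(1/4)^2}{24\pi^{5/2}} .
$$

For $\Delta\gg t$, the first two terms are replaced by $1+(6t/\Delta)[1+o(1)]$. Minimizing over $\Delta$ yields

$$
\begin{aligned}
2-n_*&\simeq\frac{27c^4}{2048}\Big(\frac gt\Big)^6\approx1.3\times10^{-8}\Big(\frac gt\Big)^6 &&(g\ll t),\\
n_*-1&\simeq486^{1/3}\,(t/g)^{2/3}&&(g\gg t).
\end{aligned}\tag{9}
$$

More than half filling is therefore not sufficient for the full sequence, even where mean-field theory is exact.

A narrow resonance confines the effect to a nearly filled band for every $t_b$. If $\mu(n,\nu)>6t$ with $n<2$, then $\nu>12t$. We combine Eq. (7) at $\mu=E_F(n)$, the variational bound $e(2)\le0$, and the convexity bound $(2-n)\mu\le e(2)-e(n)$. This gives

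$$
\int_n^2[6t-E_F(n')]\,dn'<\frac{g^2}{2[6t-E_F(n)]}.
$$

The estimate used for $\sigma$ also gives $6t-E_F(n)\ge t\,[24(2-n)/\pi]^{2/3}$. Hence $\mu>6t$ requires $2-n<0.3\,(g/t)^{6/7}$.

A flat band removes this restriction. The kagome and pyrochlore lattices have a flat band at the top of the spectrum, at $\epsilon_f=2t$, containing a fraction $f=1/3$ and $f=1/2$ of the states respectively [11].

**(B)** *On these lattices fix any $t,t_b>0$ and $2-f<n<2$. Let $g\to0$ with $\nu=2\epsilon_f+g\tilde\nu$. Then $(\mu-\epsilon_f)/g$ converges to $\tilde\mu(\tilde\nu)$, given in terms of a parameter $d>0$ with $|u|<1$ by*

$$
u=\frac{n-2+f-2d^2}{f},\qquad \tilde\mu=\frac{d\,u}{\sqrt{1-u^2}},\qquad \tilde\nu=2\tilde\mu+\frac{f\sqrt{1-u^2}}{2d}.\tag{10}
$$

*As $\tilde\nu$ decreases from $+\infty$, this function rises from zero to positive values and later becomes negative.*

To prove this, set $\mu=\epsilon_f+g\tilde\mu$ and $\Delta=gd$, and take $\eta=\sqrt{gt_b}$ in Eq. (6). The error is $o(g)$, because $a=O(g)$ and $\sigma(\eta)\to0$. Dominated convergence in Eq. (2) gives

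$$
\frac{\Omega-\Omega_f}{g}\to\min_d\Big[-(2-f)\tilde\mu-f\sqrt{\tilde\mu^2+d^2}+(\tilde\nu-2\tilde\mu)d^2\Big],
$$

where $\Omega_f=2\int d\epsilon\,\rho\,(\epsilon-\epsilon_f)$.

After adding $n\tilde\mu$, the bracket is convex in $d^2$ and strictly concave in $\tilde\mu$ for $d>0$. Its saddle point is Eq. (10), which covers every real $\tilde\nu$ as $d$ varies. The limiting concave function thus has a unique maximizer, so the exact maximizers converge to it.

Finally, $d\to0$ gives $\tilde\nu\to\infty$ and $\tilde\mu\to0$. We have $\tilde\mu>0$ whenever $u>0$, while $\tilde\mu<\tilde\nu/2$ is negative for $\tilde\nu<0$. This proves (B).

Equation (10) has the form of the mean-field equations of the generalized Dicke model [12]. With $f=1$ it also describes Eq. (3) for $g\gg t$. In that regime the mean-field chemical potential has a maximum of order $g$ for every $1<n<2$.

We now turn to heavy molecules on the cubic lattice. Define

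$$
E_1=\frac{\nu_0}{2}-\sqrt{\frac{\nu_0^2}{4}+g^2},\qquad \zeta=\min\Big\{\sqrt6\,t,\ \frac{72t^2}{|E_1|}\Big\}.
$$

For an integer $m\ge1$, define also

$$
R=\sqrt{\frac{\nu_0^2}{4}+mg^2},\qquad \gamma=\frac{g^4}{12R^3},\qquad \mu_m=\frac{\nu_0}{2}-\frac{g^2}{4R}.
$$

**(C)** *For all parameters and $0<n<2$,*

$$
\Big|\mu-\frac{E_1}{2}\Big|\le\frac{\zeta+6t_b}{\min(n,2-n)}.\tag{11}
$$

*Moreover, there is an absolute constant $\delta_0>0$ with the following property. Suppose that*

$$
\sqrt m\,\frac tg+\frac{m\,t_bR^3}{g^4}\le\delta_0\tag{12}
$$

*and $|\mu-\mu_m|\le\gamma/4$. Then, in every volume, the ground state of $H-\mu N$ has $N=2m|\Lambda|$, and every other number sector lies at least $\gamma/4$ higher. The number of zero-momentum molecules is at most $12R^2/g^2$, independent of the volume.*

The function $E_1$ increases monotonically with $\nu_0$. By Eq. (11), a maximum of order $g\gg t$ therefore requires $t_b\gtrsim g$, and by (A) it is present when $t_b\gg g$.

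For $t_b=0$, condition (12) does not involve the detuning. The insulator then survives for all $\nu_0$, although its gap bound $\gamma/4$ eventually becomes much smaller than $t$. For small $t_b>0$ it survives at least up to $|\nu_0|$ of order $(g^4/t_b)^{1/3}$.

The proof starts from a single site. Let $Z$, $O$ and $D$ project onto zero, one and two atoms, and let $M=N_x/2$. With $\alpha=\nu_0-2\mu$, the on-site part of $H-\mu N$ is

$$
\alpha M+S-\frac{\nu_0}{2},\qquad S=\frac{\nu_0}{2}(Z-D)+g(b^\dagger P+P^\dagger b).\tag{13}
$$

The operator $S$ vanishes on singly occupied states. For integer $M=j$ its eigenvalues are $\pm r_j$, with $r_j=\sqrt{\nu_0^2/4+jg^2}$. We call these the upper and lower branches, with projectors $\Pi_\pm$. For $j=0$ only the eigenvalue $\nu_0/2$ occurs, and we assign it to the upper branch if $\nu_0\ge0$.

On a bond holding one or three atoms, $T_{xy}$ has norm $t$ and exactly one site is singly occupied. With two atoms, $T_{xy}$ only connects the subspace $O_xO_y=1$ to the subspace $D_xZ_y+Z_xD_y=1$, with norm $2t$. With zero or four atoms it vanishes. The Schwarz inequality gives, for every $\lambda\ge1$,

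$$
\pm T_{xy}\le t\lambda\,(O_x+O_y)+\frac{2t}{\lambda}\,(D_xZ_y+Z_xD_y).\tag{14}
$$

To obtain Eq. (11), take $2\mu=E_1$ in Eq. (13), so that $\alpha=r_1+\nu_0/2\ge g^2/2r_1$. The empty state and the lower $j=1$ state have zero energy. All other paired states have nonnegative energy, because $r_j-r_1\le(j-1)g^2/2r_1$. Singly occupied states have energy at least $|E_1|/2$.

If $|E_1|\ge12t$, Eq. (14) with $\lambda=|E_1|/12t$ bounds the sum of on-site and atomic hopping terms below by $-72t^2/|E_1|$ per site. In all cases the atomic hopping is at least $-\int\rho|\epsilon|\,d\epsilon\ge-\sqrt6\,t$ per site. The molecular hopping is at least $-3t_bN$. Thus

$$
e(n)\ge n(E_1/2-3t_b)-\zeta .
$$

Product states give $e(0)\le0$ and $e(2)\le E_1$. Inserting these bounds in $[e(n)-e(0)]/n\le\mu\le[e(2)-e(n)]/(2-n)$ proves Eq. (11).

For the insulator take $\mu=\mu_m$, so that $\alpha=g^2/2R$. Up to a constant, Eq. (13) becomes $h=\alpha(M-m)+S+R$, which is a perfect square on paired states:

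$$
h=\frac{(S+R)^2}{2R}\quad(O=0),\qquad h=\frac{R^2+\nu_0^2/4+g^2M}{2R}\quad(O=1).\tag{15}
$$

Its only zero mode $\chi$ is the lower $j=m$ state. On the lower branch,

$$
h=\frac{(j-m)^2g^4}{2R\,(r_j+R)^2}.\tag{16}
$$

For $j<m$ we have $(r_j+R)^2\le4R^2$. For $j>m$ we have $r_j^2\le2(j-m)R^2$, so $(r_j+R)^2\le6(j-m)R^2$. On the upper branch $h$ is at least as large as Eq. (16), and at least $R/2$. Singly occupied states have $h\ge\max\{R/2,\ g^2(m+M)/2R\}$. Therefore $h$ has gap at least $\gamma$, and

$$
h\ge\gamma|M-m|,\qquad O\le2h/R .\tag{17}
$$

Let $Q=D$ for $\nu_0<0$ and $Q=Z$ for $\nu_0\ge0$. In either case $D_xZ_y+Z_xD_y\le Q_x+Q_y$. In a lower-branch state,

$$
\langle Q\rangle=\tfrac12\big(1-|\nu_0|/2r_j\big)\le jg^2/2r_j^2 .
$$

Using $Q\le2\Pi_-Q\Pi_-+2\Pi_+$, we find

$$
Q\le\frac{Mg^2}{r_M^2}\,\Pi_-+\frac{4h}{R}\,\Pi_+\le\frac{g^2}{R^2}\Big(m+\frac h\gamma\Big).\tag{18}
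$$

The last step uses $j/r_j^2\le\max(j,m)/R^2$, Eq. (17), and $R\ge g$.

Now take $\lambda=\sqrt m\,R/g$ in Eq. (14), and use $\pm(b_x^\dagger b_y+\text{h.c.})\le M_x+M_y$. By Eqs. (17) and (18), the total hopping $\phi_{xy}$ on a bond obeys

$$
\pm\phi_{xy}\le\delta\,(h_x+h_y+2\gamma),\qquad \delta=26\Big(\sqrt m\,\frac tg+\frac{m\,t_bR^3}{g^4}\Big).\tag{19}
$$

This is the central estimate. Although $t/\gamma$ diverges with $|\nu_0|$, the atomic hopping remains uniformly small relative to $h$.

It remains to show that Eq. (19) with small $\delta$ implies a charge gap for $K=\sum h_x+\sum\phi_{xy}$. We adapt to fermions the expansion that Yarotsky developed for spin systems [13]. We combine it with the device of deleting the sites along a charge trajectory, due to Aizenman *et al.* [14] and recently applied to the Hubbard model by Grover [15].

Set $\gamma=1$ and $\tau=13$, and assume $\delta\le10^{-14}$. Let $E_0$ be the bottom of the spectrum of $K$, which is finite by Eq. (19). For $W\subset\Lambda$, let $K_W$ contain the terms supported in $W$. A hopping term has zero expectation when one of its ends is in the state $\chi$. Placing $\chi$ on all sites outside $W$ therefore shows that

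$$
K_W\ge E_0 .\tag{20}
$$

For a set $\Gamma$ of bonds with set of endpoints $V$, define

$$
K(z)=\sum_{x\in V}h_x+\sum_{e\in\Gamma}z_e\phi_e,\qquad 
A_\Gamma=\int_{[0,1]^\Gamma}dz\,\Big(\prod_{e\in\Gamma}\partial_{z_e}\Big)e^{-\tau K(z)} .
$$

For complex $|z_e|\le r=1/(6\delta)$, Eq. (19) gives $\operatorname{Re}K(z)\ge-|\Gamma|/3$. Each number sector is finite dimensional, so Cauchy's estimate applies and yields

$$
\|A_\Gamma\|\le\big[e^{\tau/3}/(r-1)\big]^{|\Gamma|}\le e^{-2\tau|\Gamma|}\le e^{-\tau|V|}.
$$

By inclusion-exclusion, $e^{-\tau K_W}=\sum_\Gamma A_\Gamma\prod_{x\in W\setminus V}e^{-\tau h_x}$, where $\Gamma$ runs over sets of bonds in $W$. Let $p_x$ project onto $\chi$ at $x$, and let $p_Y=\prod_{x\in Y}p_x$. Splitting each $e^{-\tau h_x}$ into $p_x$ and a remainder of norm at most $e^{-\tau}$ gives

$$
e^{-\tau K_W}=\sum_{X\subset W}B_X\,p_{W\setminus X},\qquad 
B_X=\sum_{\Gamma\text{ in }X}A_\Gamma\prod_{x\in X\setminus V}\big(e^{-\tau h_x}-p_x\big).\tag{21}
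$$

The set $X$ contains at most $3|X|$ bonds, so $\|B_X\|\le w^{|X|}$ with $w=8e^{-\tau}$. Each $B_X$ is even in the fermions, acts in $X$, and conserves $N$. Consequently $B_{X\cup Y}=B_XB_Y$ for disjoint sets that no bond joins.

Let $\psi$ be the lowest state in a sector of charge $q=N-2m|\Lambda|\neq0$, and let $E_\psi$ be its energy. Insert Eq. (21) for every factor in $\langle\psi|(e^{-\tau K})^L|\psi\rangle$. The terms are labeled by subsets of the four-dimensional lattice $\Lambda\times\{1,\dots,L\}$, with layers $X_i$. Let $\mathcal C$ be the union of the connected components that meet the first layer, and let $C_i$ be its layers.

After step $i$, the region $C_i$ carries charge $q$. This holds for $i=1$, since all other sites have been projected onto $\chi$. To pass from $i$ to $i+1$, note three facts:

- Sites of $C_i\setminus C_{i+1}$ are not in $X_{i+1}$, so they are projected onto $\chi$.
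- Sites of $C_{i+1}\setminus C_i$ are not in $X_i$, so they are already neutral.
- The factorized operator $B_{X_{i+1}}$ conserves the charge in $C_{i+1}$.

A nonzero term therefore has every $C_i$ nonempty, and $|\mathcal C|\ge L$.

Fix $\mathcal C$. The remaining components form an arbitrary subset of the sites that are not in $\mathcal C$, not adjacent to it, and not in the first layer. Let $W_i$ be the set of such sites in layer $i$. By Eq. (21), summing over these components turns layer $i$ into

$$
B_{C_i}\,e^{-\tau K_{W_i}}\,p_{\Lambda\setminus(C_i\cup W_i)} .
$$

By Eq. (20), its norm is at most $w^{|C_i|}e^{-\tau E_0}$.

On a graph of degree 8, at most $(8e)^k<22^k$ connected sets of size $k$ contain a given site. Hence $\sum_{\mathcal C}66^{-|\mathcal C|}\le(3/2)^{|\Lambda|}$, and

$$
e^{-L\tau(E_\psi-E_0)}\le\sum_{|\mathcal C|\ge L}w^{|\mathcal C|}\le(3/2)^{|\Lambda|}(66w)^L\le(3/2)^{|\Lambda|}e^{-L\tau/2}.
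$$

Letting $L\to\infty$ and restoring units gives $E_\psi\ge E_0+\gamma/2$.

For $|\mu-\mu_m|\le\gamma/4$, the on-site term is $h'=h-2(\mu-\mu_m)(M-m)$, and Eq. (17) gives $h'\ge h/2$. The same argument then applies with $\gamma/2$ and $2\delta$ in place of $\gamma$ and $\delta$. This proves the gap in (C), with $\delta_0=10^{-16}$.

The gap excludes a condensate by a double-commutator argument [16]. Let $b_0$ be the zero-momentum mode and $n_0$ its occupation. At $\mu=\mu_m$,

$$
\frac{\gamma}{4}(2n_0+1)\le\big\langle[b_0,[K,b_0^\dagger]]\big\rangle=\nu-2\mu_m\le\frac{g^2}{2R}.
$$

Thus $n_0\le12R^2/g^2$. The ground state is the same throughout the plateau, so this completes (C).

Our value of $\delta_0$ is far from optimal. The physical threshold can be identified on the BEC side, where the model simplifies for every $g/t$.

**(D)** *Fix $g$, $t$, $\kappa\ge0$ and $v$. Let $\nu_0\to-\infty$ with*

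$$
U=2g^4/|\nu_0|^3,\qquad t_b=\kappa U,\qquad \mu=\mu_1+Uv/2 .
$$

*After subtracting the constant that separates Eq. (13) from Eq. (15) at $m=1$, $\Omega/U$ converges to the ground-state energy per site of*

$$
\sum_x\Big[\tfrac12(m_x-1)^2-v\,m_x\Big]-\sum_{\langle xy\rangle}\Big[\kappa(\beta_x^\dagger\beta_y+\text{h.c.})+\frac{t^2}{g^2}(\beta_x+\beta_y)^\dagger(\beta_x+\beta_y)\Big],\tag{22}
$$

*where the $\beta_x$ are canonical bosons and $m_x=\beta_x^\dagger\beta_x$. This is the Bose-Hubbard model with*

$$
\frac JU=\frac{t^2}{g^2}+\frac{t_b|\nu_0|^3}{2g^4}.\tag{23}
$$

We first reduce the problem to a finite box. Let $E_\ell(s)$ be the ground-state energy of an open cube of side $\ell\ge2$, with the same constant subtracted and both hoppings multiplied by $s$. A product of cube states of definite particle number bounds the subtracted $\Omega$ above by $E_\ell(1)/\ell^3$. Averaging over translations of the tiling, as in Anderson's bound [17], bounds it below by $E_\ell(s_\ell)/\ell^3$, with $s_\ell=\ell/(\ell-1)\le2$.

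Only finitely many number sectors matter in a fixed cube. The first inequality in Eq. (18) gives $D\le4g^2M/\nu_0^2+4h/R$. For large $|\nu_0|$, Eq. (14) with $\lambda=R/96t$ then bounds the hopping below by $-\sum_x(h_x/2+CUM_x)$, where $C$ does not depend on $\nu_0$.

For $j\ge2$, Eq. (16) gives

$$
h\ge\frac{g^4}{16R^3}\min\Big\{(j-1)^2,\ (j-1)\frac{R^2}{g^2}\Big\},
$$

and singly occupied states have $h\ge g^2M/2R$. So for every $A$ there is $C_A$ such that $h\ge U(AM-C_A)$ once $|\nu_0|$ is large. The vacuum has energy $O(U)$, so the particle number of the cube ground state stays bounded. It is also even, since a singly occupied site costs energy of order $R$.

In each remaining sector we apply finite-dimensional perturbation theory. The low-energy subspace has every site in the lower branch, where $h/U\to(j-1)^2/2$. All other states have energy of order $|\nu_0|$, while the hopping stays bounded.

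To leading order, the lower state with $M=j$ is $|j,0\rangle-(g\sqrt j/|\nu_0|)\,|j-1,\uparrow\downarrow\rangle$, where the labels give the molecules and the atoms. Thus $T_{xy}$ creates a singlet on its bond, of energy $|\nu_0|[1+o(1)]$, with amplitude $\sqrt2\,(tg/|\nu_0|)(\beta_x+\beta_y)$. Singlets on different bonds are orthogonal. Eliminating them gives

$$
-\frac{2t^2g^2}{|\nu_0|^3}\sum_{\langle xy\rangle}(\beta_x+\beta_y)^\dagger(\beta_x+\beta_y)+o(U).
$$

The molecular hopping acts at first order. Hence $E_\ell(s)/U$ converges to the cube energy of Eq. (22), with $\kappa\to s\kappa$ and $t\to st$. The quadratic on-site term bounds the density, so the boundary and the factor $s_\ell$ change this energy by $O(1/\ell)$ per site. Taking $\ell\to\infty$ proves (D).

Equation (23) shows why large detuning does not produce a weakly interacting condensate of immobile molecules. Their induced hopping and their repulsion vanish at the same rate.

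Monte Carlo calculations locate the tip of the unit-filling Bose-Hubbard lobe at $U/J=29.34(2)$ [18]. With this numerical input, the limiting $n=2$ plateau at $t_b=0$ is present for $g/t>5.42$. For such couplings and small $t_b>0$, it closes at

$$
|\nu_0|^3=\frac{2g^4}{t_b}\Big(0.0341-\frac{t^2}{g^2}\Big).\tag{24}
$$

The value $g/t=20\sqrt2$ plotted in Ref. [4] gives $U/J=800$ at $t_b=0$, deep in the Mott phase. Equation (24) refers to the limiting equation of state. It is not a proof that the gap closes at finite detuning.

In a trap, the local density approximation turns the plateaus into shells of constant density. For heavy molecules and large $g/t$, (C) implies shells at $n=2,4,\dots$ that persist as the resonance is crossed. Mean-field theory has a single shell, which disappears at a positive detuning. To observe reentrance, (B) suggests a narrow resonance in a kagome lattice [19] at $5/3<n<2$.

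In summary, the reentrant crossover of Ref. [4] is an exact property of the lattice two-channel model for light molecules above the filling $n_*$. It is also exact for a more than half-filled flat top band at a narrow resonance. For immobile molecules and large $g/t$, the mean-field maximum of order $g$ and the $n=2$ transition are both absent, and insulators appear at higher even fillings.

We have not proved superfluid long-range order, and the rigorous constant in Eq. (12) is too small to cover $g/t=20\sqrt2$. Equation (11) also leaves room for a small nonmonotonicity, for instance near the tip of a lobe. It does not contradict the hole-pair description of the attractive Hubbard limit, which follows from particle-hole symmetry.

---

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

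[3] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[4] Z. Shen, L. Radzihovsky, and V. Gurarie, Phys. Rev. Lett. **109**, 245302 (2012); arXiv:1208.1300.

[5] L. D. Carr and M. J. Holland, Phys. Rev. A **72**, 031604(R) (2005).

[6] F. Zhou, Phys. Rev. B **72**, 220501(R) (2005); F. Zhou and C. Wu, arXiv:cond-mat/0511589.

[7] C.-C. Chien, Y. He, Q. Chen, and K. Levin, arXiv:0706.3417.

[8] A. D. Greentree, C. Tahan, J. H. Cole, and L. C. L. Hollenberg, Nat. Phys. **2**, 856 (2006); J. Koch and K. Le Hur, Phys. Rev. A **80**, 023811 (2009). For the mean-field limit at large boson hopping, see S. Schmidt, G. Blatter, and J. Keeling, arXiv:1307.2389.

[9] K. Hepp and E. H. Lieb, Phys. Rev. A **8**, 2517 (1973); E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[10] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

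[11] D. L. Bergman, C. Wu, and L. Balents, Phys. Rev. B **78**, 125104 (2008).

[12] P. R. Eastham and P. B. Littlewood, Phys. Rev. B **64**, 235101 (2001).

[13] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[14] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[15] T. Grover, arXiv:2612.19847.

[16] H. Tasaki and H. Watanabe, Phys. Rev. B **104**, L180501 (2021).

[17] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[18] B. Capogrosso-Sansone, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **75**, 134302 (2007).

[19] G.-B. Jo *et al.*, Phys. Rev. Lett. **108**, 045305 (2012).
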